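\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\MoA}{M_0A}
\newcommand{\nm}[1]{\|#1\|_{M_0A(G)}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Fourier Multiplier Norms of Spherical Functions on Rank One Lie Groups and Special Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
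We compute the completely bounded Fourier multiplier norm of the spherical functions on $SU(1,n)$, $Sp(1,n)$ and $F_{4(-20)}$. Together with Steenstrup's formula for $SO_0(1,n)$, this settles the problem in real rank one. We also find the order of magnitude of the norm, uniformly on the whole strip of parameters. In higher rank we obtain a closed expression for the norm along the degenerate principal series of $SL(2n,\R)$ and $SL(2n,\C)$ attached to the Grassmannian of $n$-planes. For $SL(3,\R)$ we determine all spherical functions which are completely bounded Fourier multipliers, and give an integral formula for their norms.
\end{abstract}

\section*{Introduction}

Let $G$ be a locally compact group. Its \emph{Fourier--Stieltjes algebra} $B(G)$ consists of the coefficients $\ip{\pi(\cdot)\xi}{\eta}$ of continuous unitary representations, normed by the infimum of $\|\xi\|\|\eta\|$. By a theorem of Bo\.zejko and Fendler~\cite{BF}, a function $\varphi$ belongs to the algebra $\MoA(G)$ of \emph{completely bounded Fourier multipliers} precisely when
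\[
\varphi(y^{-1}x)=\ip{P(x)}{Q(y)}\qquad(x,y\in G)
\]
for bounded continuous maps $P,Q$ from $G$ to a Hilbert space. The norm $\nm\varphi$ is the least possible value of $\|P\|_\infty\|Q\|_\infty$. Our computations rest on the following result (cf.~\cite[\S~1]{DCH} and \cite[Proposition~1.6~(b)]{CH}), where the norm of a function outside a space is taken to be infinite.

\begin{proposition}[\cite{DCH}, \cite{CH}]\label{restrict}
Let $G=KAN$ be an Iwasawa decomposition of a connected semisimple Lie group with finite center, and let $\varphi$ be continuous and $K$-bi-invariant. For every closed amenable subgroup $S$,
\[
\|\varphi|_S\|_{B(S)}\le\nm\varphi,
\]
and equality holds if $S\supseteq NA$.
\end{proposition}

Suppose first that $G$ is simple of real rank one, with root multiplicities $p$ and $q$. Put $m=p+2q$ and $\rho=m/2$. With $A=\{a_r:r\in\R\}$ parametrized as in~\cite{St}, the \emph{spherical functions} are
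\[
\varphi_s(a_r)={}_2F_1\Big(\frac{\rho+s}2,\frac{\rho-s}2;\frac{p+q+1}2;-\sinh(r)^2\Big)\qquad(s\in\C).
\]
They are entire and even in $s$, and bounded by $1$ when $|\Re s|\le\rho$. We always write $s=\sigma+it$.

De Canni\`ere and Haagerup~\cite{DCH} and Cowling and Haagerup~\cite{CH} showed that $\varphi_s\in\MoA(G)$ for $|\sigma|<\rho$, and gave upper bounds for the norm. Steenstrup~\cite{St} proved that the only other spherical function in $\MoA(G)$ is $\varphi_{\pm\rho}=1$. For $G=SO_0(1,m+1)$ and $|\sigma|<m/2$ he found that $\nm{\varphi_s}$ equals
\begin{equation}\label{Phi}
\Phi_m(s)=\frac{\Gamma(\frac m2+\sigma)\,\Gamma(\frac m2-\sigma)\,|\Gamma(\frac m2+it)|^2}{\Gamma(\frac m2)^2\,|\Gamma(\frac m2+s)\,\Gamma(\frac m2-s)|}.
\end{equation}
He left open the value for the other rank one groups. The later paper~\cite{ACD} estimates the norms of non-spherical coefficients of $SL(2,\R)$, but we know of no extension of~\eqref{Phi}.

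Section~\ref{rankone} treats all the remaining rank one groups. Put $d=p/2$, so that $\rho=d+q$. The table lists these numbers together with the weak amenability constant $\Lambda_G$ of~\cite{CH}; here $n\ge2$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$G$&$d$&$q$&$\rho$&$\Lambda_G$\\\hline
$SU(1,n)$&$n-1$&$1$&$n$&$1$\\\hline
$Sp(1,n)$&$2n-2$&$3$&$2n+1$&$2n-1$\\\hline
$F_{4(-20)}$&$4$&$7$&$11$&$21$\\\hline
\end{tabular}
\end{center}
Let $W_{\kappa,\mu}$ be Whittaker's function, let $(x)_k=x(x+1)\cdots(x+k-1)$, and put
\[
\alpha=\frac{d+1+s}2,\quad\beta=\frac{d+1-s}2,\quad d_k=\binom{k+d-1}k,\quad C_G=\frac{2^{2-q}\sqrt\pi\,\Gamma(d+\frac{q+1}2)}{\Gamma(\frac q2)}.
\]

\begin{theorem}\label{A}
Let $G$ be $SU(1,n)$, $Sp(1,n)$ or $F_{4(-20)}$. For $|\sigma|<\rho$,
\[
\nm{\varphi_s}=\sum_{k=0}^\infty|w_k(s)|,
\]
where
\[
w_k(s)=\frac{C_G\,d_k\,(\alpha)_k(\beta)_k}{\Gamma(\frac{\rho+s}2)\,\Gamma(\frac{\rho-s}2)}\int_0^\infty\big|W_{-k-\frac d2,\frac s2}(y)\big|^2\,y^{\rho-2}\dd y.
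\]
\end{theorem}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $G$, and $X\asymp Y$ if also $Y\lesssim X$.

\begin{theorem}\label{B}
Let $G$ be as in Theorem~\ref{A}.
\begin{itemize}
\item[(i)] On the whole strip $|\sigma|<\rho$,
\[
\nm{\varphi_s}\asymp1+\frac{\min(1,|t|)}{\rho-|\sigma|}.
\]
\item[(ii)] As $s\to\rho$ in any way inside the strip,
\[
\frac{\rho-\sigma}{|\rho-s|}\,\nm{\varphi_s}\to\Lambda_G.
\]
\item[(iii)] For real $s$ with $0\le s<\rho$,
\[
\nm{\varphi_s}=\begin{cases}1&\text{if }s\le d+1,\\2w_0(s)-1&\text{if }d+1\le s\le d+3,\\1-2w_1(s)&\text{if }d+3\le s\le d+5,\\2w_0(s)+2w_2(s)-1&\text{if }d+5\le s.\end{cases}
\]
Each of these expressions is an elementary function of $s$.
\end{itemize}
\end{theorem}

The first line of (iii) is Kostant's complementary series~\cite{Kos}; see also~\cite{DZ}. The other lines are made explicit in Proposition~\ref{closed}. For example, if $G=Sp(1,2)$ and $3<s<5$, then
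\[
\nm{\varphi_s}=\frac{144(41-s^2)}{(s^2-1)^2}-\frac{4096\,s(s^2-4)(s^2-16)\cot(\frac{\pi s}2)}{\pi(s^2-1)^3(s^2-9)}-1.
\]
Theorem~\ref{A} combines a Fourier transform on $N$ computed in~\cite{CH} with the idea from~\cite{St} of matching an upper bound on $NA$ with a lower bound on $N$. The convergence of the series and Theorem~\ref{B} come from a recurrence for the moments of $|W_{\kappa,\mu}|^2$.

We turn to higher rank. Let $\F$ be $\R$ or $\C$, and put $\delta=\dim_\R\F$ and $\varrho^{\ell}=(\frac{\ell-1}2,\frac{\ell-3}2,\dots,\frac{1-\ell}2)$. In $SL(\ell,\F)$ we take $NA$ upper triangular, and write $\diag(h_1(g),\dots,h_\ell(g))$ for the $A$-component of $g\in KAN$. The spherical functions are
\[
\varphi_\lambda(g)=\int_K\prod_{j=1}^\ell h_j(gk)^{\delta(\lambda_j-\varrho^\ell_j)}\dd k\qquad\Big(\lambda\in\C^\ell,\ \sum_j\lambda_j=0\Big).
\]
They are symmetric in the $\lambda_j$. By~\cite{HJ}, $\varphi_\lambda$ is bounded if and only if $\Re\lambda$ lies in the convex hull of the permutations of $\varrho^\ell$, and then it is bounded by $1$. In sections~\ref{even} and~\ref{three} we prove the following two theorems.

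\begin{theorem}\label{C}
Let $G=SL(2n,\F)$ with $n\ge1$, and let $\psi_s=\varphi_\lambda$ for $\lambda=(\varrho^n+\frac s\delta,\varrho^n-\frac s\delta)$. For $|\sigma|<\delta/2$,
\[
\nm{\psi_s}=\Phi_\delta(s)\,\Phi_{2\delta}(s)\cdots\Phi_{n\delta}(s).
\]
The norm is $1$ for $s=\pm j\delta/2$ with $j=1,\dots,n$. For all other $s$, $\psi_s\notin\MoA(G)$.
\end{theorem}

\begin{theorem}\label{D}
Let $G=SL(3,\R)$. Then $\varphi_\lambda\in\MoA(G)$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $|\Re\lambda_j|<\frac12$ for $j=1,2,3$;
\item[(ii)] $\lambda$ is a permutation of $(1,0,-1)$ or of $(\frac12+it,-\frac12+it,-2it)$ with $t\in\R$.
\end{itemize}
In case (i) the norm is given by~\eqref{sl3norm}, and in case (ii) it is $1$.
\end{theorem}

Uniformly bounded representations for the corresponding open ranges go back, for the complex groups, to Stein~\cite{Stein} and Kunze and Stein~\cite{KS}. Lafforgue and de la Salle~\cite{LdlS} proved decay estimates for bi-invariant multipliers of $SL(3,\R)$, and these already restrict $\Re\lambda$. What we add is the value of the norm and the exact set of parameters, boundary included. In section~\ref{coeff} we deduce that these groups have completely bounded Fourier multipliers which are not coefficients of uniformly bounded representations.

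We do not solve the problem for all semisimple groups. A spherical function has norm $1$ exactly when it is positive definite, so a general solution would include a description of the spherical unitary dual.

\section{Spherical functions on real rank one Lie groups}\label{rankone}

In this section $G$ is $SU(1,n)$, $Sp(1,n)$ or $F_{4(-20)}$; in particular $\rho\ge2$. We first recall some standard facts (cf.~\cite{CH}, \cite{ADY}, \cite{Tha}). The group $N=\R^{2d}\times\R^q$ is of Heisenberg type, with Haar measure $\mathrm dv\dd z$, and $a_r(v,z)a_{-r}=(e^rv,e^{2r}z)$. Put
\[
P_s(v,z)=\big((1+\tfrac14|v|^2)^2+|z|^2\big)^{-\frac{\rho+s}2},\qquad(\pi_s(xa_r)f)(x')=e^{-(\rho+s)r}f(a_{-r}x^{-1}x'a_r)
\]
for $x,x'\in N$. The Poisson kernel is $c_0\pi_\rho(g)P_\rho$, where $c_0=2^{q-1}\pi^{-d-\frac{q+1}2}\Gamma(d+\frac{q+1}2)$, and Harish-Chandra's integral formula becomes
\begin{equation}\label{poisson}
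\varphi_s(g)=c_0\int_N(\pi_s(g)P_s)\,P_{-s}\qquad(g\in NA).
\end{equation}
We have $P_s\in L^1(N)$ for $\sigma>0$, and $s\mapsto P_s\in L^2(N)$ is analytic for $\sigma>-\rho/2$.

For $\zeta\in\R^q\setminus\{0\}$ let $\omega_\zeta$ be the irreducible representation of $N$ with central character $e^{i\ip\zeta z}$. We realize these on the Fock space over $\C^d$ in such a way that $\omega_{e^{2r}\zeta}(x)=\omega_\zeta(a_rxa_{-r})$. The projection $E_k$ onto the homogeneous polynomials of degree $k$ has rank $d_k$, and Mehler's formula reads
\begin{equation}\label{mehler}
\int_{\R^{2d}}e^{-b|\zeta||v|^2/4}\,\omega_\zeta(v,0)\dd v=\Big(\frac{4\pi}{|\zeta|}\Big)^d\sum_{k=0}^\infty\frac{(b-1)^k}{(b+1)^{k+d}}E_k\qquad(b>0).
\end{equation}
The Plancherel measure is $\mathrm d\nu(\zeta)=(2\pi)^{-\rho}|\zeta|^d\dd\zeta$. Thus $\hat f(\zeta)=\omega_\zeta(f)$ defines a unitary map of $L^2(N)$ onto the space $\mathcal H$ of square integrable fields of Hilbert--Schmidt operators. For an integrable field $\Xi$ of trace class operators one has (cf.~\cite{Lip})
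\begin{equation}\label{AN}
\Big\|\int\tr\big(\omega_\zeta(\cdot)\,\Xi(\zeta)\big)\dd\nu(\zeta)\Big\|_{B(N)}=\int\tr|\Xi(\zeta)|\dd\nu(\zeta).
\end{equation}
Finally, $(\Pi(xa_r)F)(\zeta)=e^{\rho r}\omega_\zeta(x)F(e^{2r}\zeta)$ defines a unitary representation of $NA$ on $\mathcal H$, and
\begin{equation}\label{intertw}
(\pi_s(xa_r)f)^\wedge=e^{-sr}\,\Pi(xa_r)\hat f.
\end{equation}

Put
\[
u_{k,s}(y)=y^{-1/2}\,W_{-k-\frac d2,\frac s2}(y),\qquad F_{k,s}(\zeta)=u_{k,s}(2|\zeta|)E_k.
\]
By~\cite[Ch.~13]{NIST}, $u_{k,s}(y)$ is entire and even in $s$, and $\overline{u_{k,s}}=u_{k,\bar s}$. Moreover,
\begin{equation}\label{ode}
\Big(y\frac{\mathrm d}{\mathrm dy}\Big)^2u_{k,s}=\Big(\frac{s^2}4+V\Big)u_{k,s},\qquad V(y)=\Big(k+\frac d2\Big)y+\frac{y^2}4,
\end{equation}
and for $\sigma>0$
\begin{equation}\label{uint}
u_{k,s}(y)=\frac{y^{s/2}e^{-y/2}}{\Gamma(k+\alpha)}\int_0^\infty e^{-xy}x^{k+\alpha-1}(1+x)^{-k-\beta}\dd x.
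\end{equation}
Replacing $x$ by $x/y$ shows that $y^{s/2}u_{k,s}(y)$ is jointly continuous for $y\ge0$ and $\sigma>0$. It decays exponentially in $y$, locally uniformly in $s$, and
\begin{equation}\label{uzero}
\lim_{y\to0}y^{s/2}u_{k,s}(y)=\frac{\Gamma(s)}{\Gamma(k+\alpha)}.
\end{equation}

The next formula is essentially due to Cowling and Haagerup~\cite{CH}. We give the proof because we need the constants.

\begin{lemma}\label{FT}
Let $c_1=2\pi^{\frac{q+1}2}(2\pi)^d$. For $\sigma>-\rho/2$,
\[
\hat P_s(\zeta)=\frac{c_1}{\Gamma(\frac{\rho+s}2)}\Big(\frac{|\zeta|}2\Big)^{s/2}\sum_{k=0}^\infty(\alpha)_kF_{k,s}(\zeta).
\]
\end{lemma}

\begin{proof}
Let $\sigma>0$ and $w=1+|v|^2/4$. Two standard integrals for the Bessel function $K_\nu$ (cf.~\cite[\S~10.32]{NIST}) give
\begin{align*}
\int_{\R^q}P_s(v,z)e^{i\ip\zeta z}\dd z&=\frac{2\pi^{q/2}}{\Gamma(\frac{\rho+s}2)}\Big(\frac{|\zeta|}{2w}\Big)^{\frac{d+s}2}K_{\frac{d+s}2}(w|\zeta|)\\
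&=\frac{2\pi^{\frac{q+1}2}|\zeta|^{d+s}}{\Gamma(\frac{\rho+s}2)\Gamma(\alpha)}\int_0^\infty e^{-w|\zeta|(1+2x)}\big(x(1+x)\big)^{\alpha-1}\dd x.
\end{align*}
Integrate against $\omega_\zeta(v,0)$, using~\eqref{mehler} with $b=1+2x$. Since $\alpha-1-d=-\beta$, the coefficient of $E_k$ is
\[
\frac{c_1|\zeta|^se^{-|\zeta|}}{\Gamma(\frac{\rho+s}2)\Gamma(\alpha)}\int_0^\infty e^{-2|\zeta|x}x^{k+\alpha-1}(1+x)^{-k-\beta}\dd x,
\]
and~\eqref{uint} gives the claim. It extends to $\sigma>-\rho/2$ by analytic continuation, after pairing each matrix entry with a test function on $\R^q\setminus\{0\}$.
\end{proof}

For fixed $k$ and $s$ with $\sigma>0$, consider the moments
\[
M(\theta)=\int_0^\infty|u_{k,s}(y)|^2y^{\theta-1}\dd y\qquad(\theta>\sigma).
\]
The integral in Theorem~\ref{A} is $M(\rho)$. The moments satisfy a recurrence similar to Kramers' relation for the hydrogen atom.

\begin{lemma}\label{rec}
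For $\theta>\sigma>0$,
\[
(\theta^2-\sigma^2)(\theta^2+t^2)M(\theta)=(2k+d)\,\theta(2\theta+1)M(\theta+1)+\theta(\theta+1)M(\theta+2).
\]
\end{lemma}

\begin{proof}
Write $u=u_{k,s}$ and let a prime denote $y\frac{\mathrm d}{\mathrm dy}$. Put $f=u\bar u$, $g=u'\bar u'$ and $j=u'\bar u-u\bar u'$, and let $e_\pm=(s^2\pm\bar s^2)/4$. By~\eqref{ode},
\[
f''=(e_++2V)f+2g,\qquad2g'=(e_++2V)f'-e_-j,\qquad j'=e_-f.
\]
Eliminating $g$ and $j$ gives
\[
f''''-2e_+f''+e_-^2f=2(Vf)''+2(Vf')'.
\]
Here $2e_+=\sigma^2-t^2$ and $e_-^2=-\sigma^2t^2$. Integrate by parts against $y^{\theta-1}\dd y$. There are no boundary terms, because $f,f',f'',\dots$ are $O(y^{-\sigma})$ at $0$ and decay exponentially at infinity. The left side gives $(\theta^2-\sigma^2)(\theta^2+t^2)M(\theta)$. On the right, a term $y^l$ in $V$ contributes $2\theta(2\theta+l)M(\theta+l)$.
\end{proof}

\begin{lemma}\label{moment}
Put $T=1+|t|$ and $Y=T^2/(k+T)$. For $\frac12\le\sigma<\rho$ and $k\ge0$,
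\[
M(\rho)\asymp\Big|\frac{\Gamma(s)}{\Gamma(k+\alpha)}\Big|^2\frac{Y^{\rho-\sigma}}{\rho-\sigma}.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality $\log M$ is convex, so $R(\theta)=M(\theta+1)/M(\theta)$ is increasing. Lemma~\ref{rec} gives
\begin{equation}\label{Rrec}
(\theta-\sigma)T^2\asymp R(\theta)\big(k+1+R(\theta+1)\big)\qquad(\sigma<\theta\le\rho+3).
\end{equation}
In this range we therefore have $R(\theta)^2\lesssim T^2$ and $kR(\theta)\lesssim T^2$, so $R(\theta)\lesssim Y\le T$. Using this bound for $R(\theta+1)$ in~\eqref{Rrec} gives $R(\theta)\gtrsim(\theta-\sigma)Y$ for $\theta\le\rho+2$. Hence
\begin{equation}\label{RY}
R(\theta)\asymp Y\qquad(\sigma+1\le\theta\le\rho+2).
\end{equation}
Since $k+1+Y\asymp k+T$, \eqref{Rrec} now yields $R(\theta)\asymp(\theta-\sigma)Y$ for $\sigma<\theta\le\rho$. Thus
\[
M(\theta+2)\asymp Y^2(\theta-\sigma)M(\theta)\qquad(\sigma<\theta\le\rho).
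\]
Take $\theta=\rho$, and also let $\theta\downarrow\sigma$ using~\eqref{uzero}. We get
\[
M(\rho+2)\asymp Y^2(\rho-\sigma)M(\rho),\qquad M(\sigma+2)\asymp Y^2\,|\Gamma(s)/\Gamma(k+\alpha)|^2.
\]
By convexity, the slope of the chord of $\log M$ over $[\sigma+2,\rho+2]$ lies between $\log R(\sigma+1)$ and $\log R(\rho+2)$. So~\eqref{RY} gives $M(\rho+2)\asymp Y^{\rho-\sigma}M(\sigma+2)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{size}
For $\frac12\le\sigma<\rho$,
\begin{equation}\label{wk}
|w_k(s)|\lesssim\frac{|\rho-s|}{T(\rho-\sigma)}\cdot\frac{T^q(k+1)^{d-1}}{(k+T)^\rho}\qquad\text{and}\qquad\sum_{k=0}^\infty|w_k(s)|\asymp\frac{|\rho-s|}{T(\rho-\sigma)}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{moment},
\[
|w_k(s)|\asymp\frac{|\Gamma(s)|^2}{|\Gamma(\alpha)^2\,\Gamma(\frac{\rho+s}2)\Gamma(\frac{\rho-s}2)|}\,(k+1)^{d-1}\Big|\frac{(\beta)_k}{(\alpha)_k}\Big|\frac{Y^{\rho-\sigma}}{\rho-\sigma}.
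\]
Write $\Gamma(\frac{\rho-s}2)=\frac2{\rho-s}\Gamma(1+\frac{\rho-s}2)$. Stirling's formula then shows that the first factor is $\asymp|\rho-s|\,T^{\sigma-d-\rho-1}$.

Stirling's formula also gives $|\Gamma(z+\sigma)/\Gamma(z)|\asymp|z|^\sigma$ for $\Re z\ge-\rho$ and $|\Im z|\ge\frac12$. As $\alpha=\bar\beta+\sigma$, this implies
\[
\Big|\frac{(\beta)_k}{(\alpha)_k}\Big|\asymp\Big(\frac T{k+T}\Big)^\sigma\qquad(|t|\ge1).
\]
The upper bound also holds for $|t|\le1$, because each factor $|\beta+j|/|\alpha+j|$ increases with $|t|$. This proves the first estimate in~\eqref{wk}, and shows that it is two-sided if $|t|\ge1$ or $k=0$. The second follows, since $\sum_k(k+1)^{d-1}(k+T)^{-\rho}\asymp T^{-q}$.
\end{proof}

\begin{proposition}\label{expansion}
Put $\gamma_k(s)=c_0c_1^2(\alpha)_k(\beta)_k\big/\big(\Gamma(\frac{\rho+s}2)\Gamma(\frac{\rho-s}2)\big)$. For $|\sigma|<\rho$ we have $\gamma_k(s)\|F_{k,s}\|^2=w_k(s)$ and $\sum_k|w_k(s)|<\infty$, and
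\begin{equation}\label{series}
\varphi_s(g)=\sum_{k=0}^\infty\gamma_k(s)\ip{\Pi(g)F_{k,s}}{F_{k,\bar s}}\qquad(g\in NA).
\end{equation}
\end{proposition}

\begin{proof}
In polar coordinates,
\[
\|F_{k,s}\|^2=d_kc_2\int_0^\infty|u_{k,s}(y)|^2y^{\rho-1}\dd y,\qquad c_2=\frac{2\pi^{q/2}}{(4\pi)^\rho\,\Gamma(\frac q2)}.
\]
Since $c_0c_1^2c_2=C_G$, the first claim follows.

Let $|\sigma|<\rho/2$. Then~\eqref{poisson} says that $\varphi_s(g)=c_0\ip{\pi_s(g)P_s}{P_{-\bar s}}$ in $L^2(N)$. Apply Plancherel's theorem, \eqref{intertw} and Lemma~\ref{FT}. Dilating $|\zeta|^{s/2}$ cancels the factor $e^{-sr}$, and then the powers of $|\zeta|/2$ cancel each other. As $E_kE_l=0$ for $k\ne l$, we obtain~\eqref{series}. The Cauchy--Schwarz inequality gives $\sum_k|w_k(s)|\le c_0\|P_s\|_2\|P_{-\bar s}\|_2$.

On $\frac12<\sigma<\rho$ the $k$th term of~\eqref{series} is analytic in $s$ and bounded by $|w_k(s)|$. By Proposition~\ref{size} the series converges locally uniformly there. This strip meets $|\sigma|<\rho/2$, so~\eqref{series} holds on it by analytic continuation. The remaining case follows because everything is even in $s$.
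\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Since $\Pi$ is unitary and $\|F_{k,\bar s}\|=\|F_{k,s}\|$, \eqref{series} gives
\[
\|\varphi_s|_{NA}\|_{B(NA)}\le\sum_k|w_k(s)|.
\]
On $N$, the series~\eqref{series} is the function in~\eqref{AN} with $\Xi(\zeta)=\sum_k\gamma_k(s)u_{k,s}(2|\zeta|)^2E_k$. The $E_k$ are mutually orthogonal, so
\[
\|\varphi_s|_N\|_{B(N)}=\sum_k|\gamma_k(s)|\,\|F_{k,s}\|^2=\sum_k|w_k(s)|.
\]
Now apply Proposition~\ref{restrict} with $S=NA$ and with $S=N$.
\end{proof}

\begin{proposition}\label{closed}
Let $0<s<\rho$ be a non-integer. Define
\begin{gather*}
\mu_1=\frac{\Gamma'}\Gamma(k+\alpha)-\frac{\Gamma'}\Gamma(k+\beta),\qquad\mu_2=2s-(2k+d)\mu_1,\\
(j+1)\mu_{j+2}=j(j^2-s^2)\mu_j-(2k+d)(2j+1)\mu_{j+1}\qquad(j\ge1).
\end{gather*}
Then
\[
w_k(s)=\frac{\pi\,C_G\,d_k\,\mu_\rho}{\sin(\pi s)\,\Gamma(\alpha)\Gamma(\beta)\Gamma(\frac{\rho+s}2)\Gamma(\frac{\rho-s}2)}.
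\]
\end{proposition}

\begin{proof}
The function $w_k$ is real analytic on $(0,\rho)$ and the right side is meromorphic, so we may assume $0<s<1$. It suffices to show that $M(j)=L\mu_j$ for $j\ge1$, where $L=\pi/(\sin(\pi s)\Gamma(k+\alpha)\Gamma(k+\beta))$. For $j=1$ this is~\cite[7.611~(4)]{GR}. By~\cite[\S~13.14]{NIST},
\[
u_{k,s}(y)=\frac{\Gamma(s)}{\Gamma(k+\alpha)}\,y^{-s/2}f_+(y)+\frac{\Gamma(-s)}{\Gamma(k+\beta)}\,y^{s/2}f_-(y),
\]
where $f_\pm$ are entire and $f_\pm(0)=1$. So $M$ continues meromorphically in $\theta$. At $\theta=0$ it has a simple pole with residue $-2L/s$, coming from the cross term in $u_{k,s}^2$. Dividing the identity of Lemma~\ref{rec} by $\theta$ and letting $\theta\to0$ gives $2sL=(2k+d)M(1)+M(2)$. This is the case $j=2$. The remaining cases follow from Lemma~\ref{rec} with $\theta=1,2,\dots$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(i) For $\frac12\le|\sigma|<\rho$ this is~\eqref{wk}, by evenness and because $|\rho-s|\asymp\rho-\sigma+|t|$. In particular the norm is bounded on the lines $\sigma=\pm\frac12$. By~\cite[Proposition~1.10]{DCH}, $\nm\varphi$ is the supremum of $|\int f\varphi|$ over a fixed set of functions $f\in L^1(G)$. Each function $s\mapsto\int f\varphi_s$ is bounded and analytic, so the three lines theorem gives $1=\varphi_s(e)\le\nm{\varphi_s}\lesssim1$ for $|\sigma|\le\frac12$.

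(ii) Put $\alpha_0=d+\frac{q+1}2$. By~\eqref{uzero} and the joint continuity noted there, $(\rho-\sigma)M(\rho)$ tends to $\Gamma(\rho)^2/\Gamma(k+\alpha_0)^2$ for each $k$. Also $|(\rho-s)\Gamma(\frac{\rho-s}2)|\to2$. The first estimate in~\eqref{wk} allows us to pass to the limit term by term, and the limit is
\[
\frac{2^{1-q}\sqrt\pi\,\Gamma(\rho)}{\Gamma(\frac q2)\Gamma(\alpha_0)}\sum_{k=0}^{(q-1)/2}d_k\frac{|(\frac{1-q}2)_k|}{(\alpha_0)_k}.
\]
For $q=1$ this is $1$. For $q=3$ it is $\frac{d+2}2(1+\frac d{d+2})=2n-1$. For $q=7$ it is $6(1+\frac32+\frac56+\frac16)=21$.

(iii) For real $s$, \eqref{series} at $g=e$ gives $\sum_kw_k(s)=1$. Moreover, $w_k(s)$ has the sign of $(\beta)_k$. The four formulas correspond to $\beta\ge0$ and to $\beta$ in $[-1,0]$, $[-2,-1]$ and $[-3,-2]$. The last three occur only for $Sp(1,n)$ and $F_{4(-20)}$, where $d$ is even and $\rho$ is odd. In that case Proposition~\ref{closed} and the reflection formulas for $\Gamma$ and $\Gamma'/\Gamma$ give $w_k(s)=R_1(s)+R_2(s)\cot(\frac{\pi s}2)$ with rational functions $R_1$ and $R_2$.
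\end{proof}

\section{Spherical functions on $SL(2n,\F)$}\label{even}

Let $G=SL(2n,\F)$ and $h=n\delta/2$. In this section $c$ denotes various positive constants independent of $s$. The space $X$ of $n\times n$ matrices over $\F$, with inner product $\Re\tr(x\xi^*)$, is an affine chart of the Grassmannian of $n$-planes in $\F^{2n}$. An element $g\in NA$ acts on it by a map $x\mapsto axb+y$ with Jacobian $J(g)=|\det(ab)|^{2h}$. The translations form a closed abelian subgroup, which we also call $X$. Put $P_s(x)=\det(1+xx^*)^{-h-s}$. The $K$-invariant probability measure on the Grassmannian is $cP_h\dd x$, and the integral defining $\psi_s=\psi_{-s}$ becomes
\begin{equation}\label{grass}
\psi_s(g)=c\,J(g)^{-\frac{h+s}{2h}}\int_XP_s(g^{-1}x)P_{-s}(x)\dd x\qquad(g\in NA).
\end{equation}

Let $\Omega$ be the cone of positive definite Hermitian matrices in $X$, with invariant measure $\mathrm d^*u$. We use Gindikin's Gamma function, which satisfies
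\[
\Gamma_\Omega(h+s)=c\prod_{j=1}^n\Gamma\Big(\frac{j\delta}2+s\Big).
\]
For $\Re z,\Re z'>h-\delta/2$ and $v\in\Omega$ one has (cf.~\cite[Ch.~VII]{FK})
\begin{gather}
\int_\Omega e^{-\tr(uv)}\det(u)^z\dd^*u=\Gamma_\Omega(z)\det(v)^{-z},\label{gam}\\
\iint_{\Omega^2}f(u+v)\det(u)^z\det(v)^{z'}\dd^*u\dd^*v=\frac{\Gamma_\Omega(z)\Gamma_\Omega(z')}{\Gamma_\Omega(z+z')}\int_\Omega f(u)\det(u)^{z+z'}\dd^*u.\label{bet}
\end{gather}
Consider the $K$-Bessel function of matrix argument
\[
k_s(w)=\det(w)^{-s/2}\int_\Omega e^{-\tr u-\tr(u^{-1}w)}\det(u)^s\dd^*u\qquad(w\in\Omega).
\]
It is entire in $s$, and $\overline{k_s}=k_{\bar s}$. The substitution $u\mapsto w^{1/2}u^{-1}w^{1/2}$ shows that $k_{-s}=k_s$. For invertible $\xi\in X$ put $f_s(\xi)=k_s(\xi\xi^*/4)$. The image of Lebesgue measure under $\xi\mapsto\xi\xi^*/4$ is $c\det(w)^h\dd^*w$.

\begin{lemma}\label{barnes}
If $\Re z-\frac12(|\Re s|+|\Re s'|)>h-\frac\delta2$, then
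\[
\int_\Omega k_s(w)k_{s'}(w)\det(w)^z\dd^*w=\frac1{\Gamma_\Omega(2z)}\prod_{\varepsilon,\varepsilon'=\pm1}\Gamma_\Omega\Big(z+\frac{\varepsilon s+\varepsilon's'}2\Big).
\]
\end{lemma}

\begin{proof}
Put $\theta=z-\frac{s+s'}2$. Insert the definitions and integrate over $w$ by~\eqref{gam}. Since $\det(u^{-1}+v^{-1})=\det(u+v)/\det(uv)$, the result is
\[
\Gamma_\Omega(\theta)\iint_{\Omega^2}e^{-\tr(u+v)}\det(u+v)^{-\theta}\det(u)^{\theta+s}\det(v)^{\theta+s'}\dd^*u\dd^*v.
\]
Now apply~\eqref{bet} and then~\eqref{gam}. The same computation with the real parts of $z,s,s'$ justifies the use of Fubini's theorem.
\end{proof}

\begin{lemma}\label{L2}
We have $f_s\in L^2(X)$ if and only if $|\sigma|<\delta/2$. In that case
\[
\|f_s\|_2^2=c\,\Gamma_\Omega(h+\sigma)\Gamma_\Omega(h-\sigma)|\Gamma_\Omega(h+it)|^2.
\]
\end{lemma}

\begin{proof}
For $|\sigma|<\delta/2$ use Lemma~\ref{barnes} with $z=h$ and $s'=\bar s$. Suppose now that $\sigma\ge\delta/2$ and $f_s\in L^2(X)$. Put $x_0=h-\frac\delta4+\frac12$. By Lemma~\ref{barnes}, $\int k_1^2\det(w)^{2x-h}\dd^*w$ is finite for $x>x_0$, and it is $O((x-x_0)^{-1})$ as $x\downarrow x_0$. By the Cauchy--Schwarz inequality,
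\[
I(z)=\int_\Omega k_sk_1\det(w)^z\dd^*w
\]
is therefore analytic for $\Re z>x_0$, and it is $O((\Re z-x_0)^{-1/2})$ as $\Re z\downarrow x_0$. For large $\Re z$ it equals the quotient in Lemma~\ref{barnes}. That quotient has a pole at $z_0=h-\frac\delta2+\frac{s+1}2$, since $\Gamma_\Omega$ has no zeros and is finite at $2z_0$. As $\Re z_0\ge x_0$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $s$ be imaginary. Express $P_s(x)$ by~\eqref{gam} with $v=1+xx^*$, and take the Fourier transform of the Gaussians $e^{-\tr(uxx^*)}$. This gives
\[
\hat P_s(\xi)=\frac c{\Gamma_\Omega(h+s)}\,|\det(\xi/2)|^sf_s(\xi).
\]
Let $\Pi$ be the unitary representation of $NA$ on $L^2(X)$ given by $(\Pi(g)f)(\xi)=J(g)^{1/2}e^{-i\ip y\xi}f(a^*\xi b^*)$. We have $|\det(a^*\xi b^*)|^s=J(g)^{s/(2h)}|\det\xi|^s$, which is the homogeneity used in~\cite{Stein}. Hence~\eqref{grass} and Plancherel's theorem give
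\begin{equation}\label{coef}
\psi_s(g)=\frac{\Gamma_\Omega(h)^2}{\Gamma_\Omega(h+s)\Gamma_\Omega(h-s)}\cdot\frac{\ip{\Pi(g)f_s}{f_{\bar s}}}{\|f_0\|_2^2}\qquad(g\in NA),
\end{equation}
where the constant is fixed by $\psi_0(e)=1$. By Lemma~\ref{L2}, the map $s\mapsto f_s\in L^2(X)$ is locally bounded, and hence analytic, for $|\sigma|<\delta/2$. So~\eqref{coef} holds on this strip.

The coefficient $\ip{\Pi(\cdot)f_s}{f_{\bar s}}$ has norm at most $\|f_s\|_2^2$ in $B(NA)$. Its restriction to $X$ is the Fourier transform of $f_s^2$, which has norm exactly $\|f_s\|_2^2$ in $B(X)$. Proposition~\ref{restrict} and Lemma~\ref{L2} now give
\[
\nm{\psi_s}=\frac{\Gamma_\Omega(h+\sigma)\Gamma_\Omega(h-\sigma)|\Gamma_\Omega(h+it)|^2}{\Gamma_\Omega(h)^2\,|\Gamma_\Omega(h+s)\Gamma_\Omega(h-s)|}=\prod_{j=1}^n\Phi_{j\delta}(s).
\]

Next suppose that $\sigma\ge\delta/2$ and $\psi_s\in\MoA(G)$. Then $\psi_s$ is bounded, so $\sigma\le h$. Pair~\eqref{coef} on $X$ with the Fourier transform of a test function supported in the invertible matrices. Both sides of the resulting identity are continuous for $|\sigma|\le h$ and analytic in the interior, so the identity holds for our $s$. By Proposition~\ref{restrict}, $\psi_s|_X$ is the Fourier transform of a finite measure. On the invertible matrices this measure must have density $cf_s^2/(\Gamma_\Omega(h+s)\Gamma_\Omega(h-s))$. By Lemma~\ref{L2}, this is only possible if $h-s$ is a pole of $\Gamma_\Omega$. As $\delta\in\{1,2\}$ and $\sigma\le h$, it follows that $s=j\delta/2$ with $1\le j\le n$.

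Conversely, for $s=j\delta/2$ the parameter $\lambda$ is a permutation of $(\varrho^{n+j},\varrho^{n-j})$. So $\psi_s$ is the spherical coefficient of the unitary quasi-regular representation on the Grassmannian of $(n+j)$-planes. It is positive definite and has norm $1$.
\end{proof}

\section{Spherical functions on $SL(3,\R)$}\label{three}

We identify $G=SL(3,\R)$ with $PGL(3,\R)$. Then
\begin{equation}\label{sl3int}
\varphi_\lambda(g)=|\det g|^{\lambda_2}\int\|gv\|^{\lambda_1-\lambda_2-1}\,\|(g^{\mathrm T})^{-1}w\|^{\lambda_2-\lambda_3-1}\dd(v,w),
\end{equation}
where the integral is the average over all orthonormal pairs $(v,w)$ in $\R^3$. Let $\mathcal T$ be the set of $\lambda$ with $|\Re\lambda_j|<\frac12$ for all $j$.

We first compute the norm on $\mathcal T$. Let $\mathcal W_\lambda$ be the spherical Whittaker function. It is right $K$-invariant and satisfies $\mathcal W_\lambda(xg)=e^{2\pi i(x_{12}+x_{23})}\mathcal W_\lambda(g)$ for $x\in N$. By~\cite{Bump} it can be normalized so that its value at $\diag(y_1y_2,y_2,1)$ is
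\begin{equation}\label{MB}
y_1y_2\iint\frac{\prod_j\Gamma(\frac{z_1+\lambda_j}2)\Gamma(\frac{z_2-\lambda_j}2)}{\Gamma(\frac{z_1+z_2}2)}(\pi y_1)^{-z_1}(\pi y_2)^{-z_2}\dd z_1\dd z_2,
\end{equation}
where the integrals are over any vertical lines to the right of $\max_j|\Re\lambda_j|$. The Kirillov model is obtained by restriction:
\[
f_\lambda(y,\xi)=\mathcal W_\lambda\begin{pmatrix}0&y&0\\\xi_1&\xi_2&0\\0&0&1\end{pmatrix},\qquad\mathcal K=L^2\Big(\R\times\R^2,\frac{\mathrm dy\dd\xi}{y^2|\xi_1|}\Big).
\]
The measure is the invariant measure on the quotient of $GL(2,\R)$ by its upper unipotent subgroup. In Iwasawa coordinates, $\|f_\lambda\|^2$ is a constant times $\iint|\mathcal W_\lambda|^2y_1^{-2}y_2^{-1}\dd y_1\dd y_2$. Moving the contours in~\eqref{MB} shows that this is locally bounded on $\mathcal T$. So $\lambda\mapsto f_\lambda\in\mathcal K$ is analytic there.

Let $S\supseteq NA$ be the solvable group of matrices $g=\left(\begin{smallmatrix}b&u\\0&1\end{smallmatrix}\right)$, with $b\in GL(2,\R)$ upper triangular and $u\in\R^2$. Right translation gives the unitary representation
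\[
(\tau(g)f)(y,\xi)=e^{2\pi i\xi u}f(yb_{22},\xi b)
\]
of $S$ on $\mathcal K$. We use two known facts.
\begin{itemize}
\item For imaginary $\lambda$, the inner product of $\mathcal K$ is invariant under all of $G$ on the Whittaker model of the unitary principal series (\cite{JS}, \cite{Bar}).
\item By Stade's formula~\cite{Sta}, $\ip{f_\lambda}{f_{-\bar\lambda}}$ is a positive constant times $\prod_{j,l}\Gamma(\frac{1+\lambda_j-\lambda_l}2)$. In particular, it does not vanish on $\mathcal T$.
\end{itemize}
For a unitary character $\chi$ of $\R^\times$, consider the Mellin--Plancherel transform
\[
f^\chi(\xi)=\int_\R f(y,\xi)\chi(y)|y|^{-3/2}\dd y.
\]
With $\mathcal K_0=L^2(\R^2,|\xi_1|^{-1}\mathrm d\xi)$ and the dual Haar measure $\mathrm d\chi$, it identifies $\mathcal K$ with $L^2(\widehat{\R^\times};\mathcal K_0)$.

\begin{proposition}\label{sl3prop}
For $\lambda\in\mathcal T$,
\begin{equation}\label{sl3norm}
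\nm{\varphi_\lambda}=\frac1{|\ip{f_\lambda}{f_{-\bar\lambda}}|}\int_{\widehat{\R^\times}}\|f_\lambda^\chi\|_{\mathcal K_0}\,\|f_{-\bar\lambda}^\chi\|_{\mathcal K_0}\dd\chi<\infty.
\end{equation}
\end{proposition}

\begin{proof}
For $g\in S$ we have $\ip{\tau(g)f_\lambda}{f_{-\bar\lambda}}=\varphi_\lambda(g)\ip{f_\lambda}{f_{-\bar\lambda}}$. Indeed, this holds for imaginary $\lambda$ by invariance, and both sides are analytic on $\mathcal T$. Moreover,
\[
(\tau(g)f)^\chi(\xi)=\chi(b_{22})^{-1}|b_{22}|^{1/2}e^{2\pi i\xi u}f^\chi(\xi b).
\]
The subgroup $b_{22}=1$ acts on $\mathcal K_0$ independently of $\chi$. This action is irreducible, because the functions $e^{2\pi i\xi u}$ generate $L^\infty(\R^2)$ and the maps $\xi\mapsto\xi b$ act transitively on $\{\xi_1\ne0\}$. The functions $\chi\mapsto\chi(b_{22})$ generate $L^\infty(\widehat{\R^\times})$. Hence $\tau(S)''=L^\infty(\widehat{\R^\times})\,\bar\otimes\,\mathbf B(\mathcal K_0)$.

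By Kaplansky's density theorem, the norm of $\ip{\tau(\cdot)f}{f'}$ in $B(S)$ is its norm as a functional on $\tau(S)''$. This is $\int\|f^\chi\|\|f'^\chi\|\dd\chi$. Proposition~\ref{restrict} completes the proof.
\end{proof}

To exclude the other parameters we use the oscillator representation, as Howe~\cite{How} did to bound the coefficients of unitary representations. Let $e_{jl}(x)$ denote the elementary matrices, and put
\[
b_r=\diag(1,e^r,1),\qquad g_r(x,y,z)=e_{12}(x)\,b_r\,e_{23}(y)\,e_{13}(z).
\]
We write $\mu=\Re\lambda$, and order the entries so that $\mu_1\ge\mu_2\ge\mu_3$.

\begin{lemma}\label{asym}
For each $\varepsilon>0$ there is a polynomial $Q$ such that
\[
|\varphi_\lambda(g_r(x,y,z))|\le Q(x,y,z)\,e^{(\mu_1-1+\varepsilon)r}\qquad(r\ge0).
\]
If $\mu_1>\mu_2$, this holds with $\varepsilon=0$, and $e^{(1-\lambda_1)r}\varphi_\lambda\circ g_r$ converges pointwise to a continuous function $\Psi$ as $r\to\infty$. The function $z\mapsto\Psi(0,0,z)$ is a polynomial only if $\lambda_2-\lambda_3$ is an odd integer.
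\end{lemma}

\begin{proof}
Assume $\mu_1>\mu_2$ and put $\eta=\min(1,\mu_1-\mu_2)$. Let $g=\diag(e^r,a)$, with $r\ge0$ and $a$ in a compact subset of $GL(2,\R)$. Write $w'=(w_2,w_3)$. For given $w$ we have $|v_1|=\|w'\||\cos\theta|$, with $\theta$ uniformly distributed. After multiplication by $e^{(1-\lambda_1)r}|\det g|^{\lambda_2}$, the integrand in~\eqref{sl3int} is bounded by a constant times the integrable function
\[
|v_1|^{\eta-1}\|w'\|^{-1}=|\cos\theta|^{\eta-1}\|w'\|^{\eta-2}.
\]
By dominated convergence, $e^{(1-\lambda_1)r}\varphi_\lambda(g)$ tends, locally uniformly in $a$, to
\begin{equation}\label{lim}
\frac1{2\pi}\mathrm B\Big(\frac{\lambda_1-\lambda_2}2,\frac12\Big)\mathrm B\Big(\frac{\lambda_1-\lambda_3}2,\frac12\Big)|\det a|^{\lambda_2}\int_{S^1}\|(a^{\mathrm T})^{-1}u\|^{\lambda_2-\lambda_3-1}\dd u,
\end{equation}
where $\mathrm du$ has mass $1$. The two Beta factors are non-zero.

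As $r\to\infty$, $g_r(x,y,z)^{-1}$ converges to a matrix of rank two which depends continuously on $(x,y,z)$. So the two smallest singular values of $g_r$ have positive continuous limits, and the largest is $e^r$ divided by their product. Hence $\Psi$ exists and is continuous. For $x=y=0$ we can take $a=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. The integral in~\eqref{lim} is then a spherical function of $SL(2,\R)$, namely
\[
{}_2F_1\Big(\frac{1+\lambda_2-\lambda_3}2,\frac{1-\lambda_2+\lambda_3}2;1;-\frac{z^2}4\Big).
\]
This series terminates only if $\lambda_2-\lambda_3$ is an odd integer.

By~\eqref{sl3int} and $\varphi_\mu(g^{\mathrm T})=\varphi_\mu(g)$, we have $|\varphi_\lambda\circ g_r|\le\varphi_\mu\circ g_r\le Q\,\varphi_\mu(b_r)$ for some polynomial $Q$. If $\mu_1>\mu_2$, we have just seen that $\varphi_\mu(b_r)=O(e^{(\mu_1-1)r})$. In general, raising the exponent of $\|b_rv\|\ge1$ by $\varepsilon$ and using the same estimate gives $\varphi_\mu(b_r)=O(e^{(\mu_1-1+\varepsilon)r})$.
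\end{proof}

For $\zeta\ne0$, the solvable group $H=\bigcup_rNb_r$ has a unitary representation $\omega_\zeta$ on $L^2(\R)$. The elements $e_{12}(x)$, $e_{23}(y)$, $e_{13}(z)$ and $b_r$ send $f(v)$ to
\[
f(v+x),\qquad e^{i\zeta yv}f(v),\qquad e^{i\zeta z}f(v),\qquad e^{r/2}f(e^rv),
\]
respectively. For $\kappa\in C_c^\infty(\R\setminus\{0\})$ and Schwartz functions $\phi_1,\phi_2$, put
\[
\Theta(g)=\int\kappa(\zeta)\,\overline{\ip{\omega_\zeta(g)\phi_1}{\phi_2}}\dd\zeta,\qquad U(r)=\int_N(\varphi_\lambda\Theta)(nb_r)\dd n.
\]
A change of variables gives $\Theta\circ g_r=e^{-r/2}\vartheta_r$, where
\[
\vartheta_r(x,y,z)=\iint\kappa(\zeta)e^{-i\zeta(z+yv)}\,\overline{\phi_1(v)}\,\phi_2(e^{-r}v-x)\dd v\dd\zeta.
\]
Integration by parts in $v$ and $\zeta$ shows that $\vartheta_r$ is rapidly decreasing, uniformly for $r$ bounded below. In the coordinates $nb_r=g_r(x,y,z)$ we have $\mathrm dn=e^r\dd x\dd y\dd z$, so
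\begin{equation}\label{U}
U(r)=e^{r/2}\int_{\R^3}(\varphi_\lambda\circ g_r)\,\vartheta_r.
\end{equation}

\begin{lemma}\label{descent}
If $\varphi_\lambda\in\MoA(G)$, then $U\in B(\R)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{restrict}, $\varphi_\lambda|_H$ is a linear combination of continuous positive definite functions. By linearity and polarization we may replace it by one such function $\varphi$, and assume that $\kappa\ge0$ and $\phi_1=\phi_2$. Then $\varphi\Theta$ is positive definite, and $U$ is continuous by~\eqref{U}. Conjugation by $b_r$ preserves the Haar measure of $N$, so for finitely many $c_j\in\C$ and $r_j\in\R$,
\[
\sum_{j,l}c_j\bar c_l\,U(r_j-r_l)=\int_N\sum_{j,l}c_j\bar c_l\,(\varphi\Theta)(b_{r_l}^{-1}nb_{r_j})\dd n.
\]
The integrand is an integrable positive definite function on $N$. Since $N$ is amenable, averaging over F\o lner sets shows that its integral is non-negative. So $U$ is positive definite.
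\end{proof}

\begin{lemma}\label{growth}
Let $\varphi_\lambda$ be bounded, and let $r\to\infty$.
\begin{itemize}
\item[(i)] If $\mu_1<\frac12$, then $U(r)\to0$.
\item[(ii)] If $\mu_1>\mu_2$, then $e^{(\frac12-\lambda_1)r}U(r)$ converges. Unless $\lambda_2-\lambda_3=1$, the limit is non-zero for some choice of $\kappa,\phi_1,\phi_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) and the convergence in (ii) follow from~\eqref{U} and Lemma~\ref{asym}. If $\tilde\phi_1$ denotes the Fourier transform of $\overline{\phi_1}$, the limit is
\[
\int_{\R^3}\Psi(x,y,z)\,\phi_2(-x)\Big(\int\kappa(\zeta)e^{-i\zeta z}\tilde\phi_1(\zeta y)\dd\zeta\Big)\dd x\dd y\dd z.
\]
Suppose that this always vanishes. Take $\phi_2=\tilde\phi_1=\varepsilon^{-1}\phi(\cdot/\varepsilon)$, where $\phi$ is a test function of integral $1$. Rescale $x$ and $y$, and let $\varepsilon\to0$. We get
\[
\int\Psi(0,0,z)\Big(\int\kappa(\zeta)|\zeta|^{-1}e^{-i\zeta z}\dd\zeta\Big)\dd z=0
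\]
for all $\kappa$. Thus the Fourier transform of $\Psi(0,0,\cdot)$ is supported at $0$, and $\Psi(0,0,\cdot)$ is a polynomial. By Lemma~\ref{asym}, $\lambda_2-\lambda_3$ is an odd integer. It equals $1$, because boundedness of $\varphi_\lambda$ gives $0\le\mu_2-\mu_3\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Case (i) is covered by Proposition~\ref{sl3prop}. In case (ii), \eqref{sl3int} shows that $\varphi_\lambda$ is either the constant $1$ or the function $g\mapsto\int_{S^2}\|(g^{\mathrm T})^{-1}w\|^{-\frac32+3it}\dd w$ on $SL(3,\R)$. The latter is a diagonal coefficient of a unitary representation on $L^2(S^2)$. So the norm is $1$.

Conversely, suppose that $\varphi_\lambda\in\MoA(G)$ and $\lambda\notin\mathcal T$. Put $\lambda^*=(-\bar\lambda_3,-\bar\lambda_2,-\bar\lambda_1)$. Then $\varphi_{\lambda^*}(g)=\overline{\varphi_\lambda(g^{-1})}$ also belongs to $\MoA(G)$. The function $U$ associated with $\lambda^*$ and $(\bar\kappa,\phi_2,\phi_1)$ is $r\mapsto\overline{U(-r)}$. Replacing $\lambda$ by $\lambda^*$ if necessary, we may assume that $\mu_1\ge-\mu_3$. Then $\mu_1\ge\frac12$ and $\mu_2\le0$.

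Suppose first that $\lambda_2-\lambda_3=1$. Then $-\mu_3=(1+\mu_1)/2>\frac12$ and $-\mu_3>-\mu_2$. Functions in $B(\R)$ are bounded, so Lemmas~\ref{descent} and~\ref{growth}~(ii), applied to $\lambda^*$, force $\lambda_1-\lambda_2=1$. Hence $\lambda=(1,0,-1)$.

Otherwise, choose $U$ so that the limit $c$ in Lemma~\ref{growth}~(ii) is non-zero. Since $U$ is bounded, $\lambda_1=\frac12+it$ with $t\in\R$, and $U(r)e^{-itr}\to c$ as $r\to\infty$. We now use Wiener's lemma, as in~\cite[\S~2]{St}. Because $U$ is the Fourier transform of a finite measure, the means of $U(r)e^{-itr}$ over $[R,2R]$ and over $[-2R,-R]$ converge to the mass of the same atom. So the second mean also tends to $c\ne0$.

Apply Lemma~\ref{growth} to $\lambda^*$, noting that $-\mu_3\le\frac12$. If $-\mu_3<\frac12$, then $U(r)\to0$ as $r\to-\infty$, which is impossible. So $\mu=(\frac12,0,-\frac12)$, and $U(r)=c'e^{(\lambda_3+\frac12)r}+o(1)$ as $r\to-\infty$ for some $c'\in\C$. The second mean then tends to $0$ unless $\lambda_3+\frac12=it$. Hence $\lambda=(\frac12+it,-2it,-\frac12+it)$.
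\end{proof}

\section{Coefficients of uniformly bounded representations}\label{coeff}

Following an argument of Haagerup, Steenstrup proved the following for every Gelfand pair $(G,K)$ (cf.~\cite[Propositions~3.3 and~3.5]{St}). If each element of $\MoA(G)$ is a coefficient of a strongly continuous, uniformly bounded representation on a Hilbert space, then the spherical functions in $\MoA(G)$ have uniformly bounded norms. He applied this to groups of rank one. Our results allow it to be applied in higher rank.

\begin{theorem}
Let $G$ be $SL(3,\R)$, $SL(2n,\R)$ or $SL(2n,\C)$. The spherical functions which belong to $\MoA(G)$ form an unbounded subset of it. Consequently, some element of $\MoA(G)$ is not a coefficient of any strongly continuous, uniformly bounded representation of $G$ on a Hilbert space.
\end{theorem}

\begin{proof}
For $SL(2n,\F)$, fix $t\ne0$ and let $\sigma\uparrow\delta/2$ in Theorem~\ref{C}. The factor $\Phi_\delta(s)$ tends to infinity, and the other factors are at least $1$.

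For $SL(3,\R)$, suppose that the norms were bounded on $\mathcal T$. Closed balls of $\MoA(G)$ are $\sigma(L^\infty,L^1)$-closed by~\cite[Lemma~1.9]{DCH}. So $\varphi_\lambda$ would belong to $\MoA(G)$ for every $\lambda$ in the closure of $\mathcal T$. By Theorem~\ref{D} this fails for $\lambda=(\frac12+i,0,-\frac12-i)$.
\end{proof}

\end{document}
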